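\documentclass{amsart}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[Finite Khovanskii Bases]{Finite Khovanskii Bases for the Invariants of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A50; Secondary 13P10, 14M25}
\keywords{invariant theory, Khovanskii basis, SAGBI basis, orbit product, finite classical groups}

\newcommand{\field}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\LM}{LM}
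\DeclareMathOperator{\GL}{GL}

\begin{document}
\begin{abstract}
We determine when the ring of invariants of a finite linear group, over any field, has a finite Khovanskii (SAGBI) basis for the graded reverse lexicographic order. The criterion involves one product of linear forms for each subspace in the coordinate flag. Over a finite field it can be checked by linear algebra, without computing any invariants. We deduce that the finite unitary groups, and the finite orthogonal groups in odd characteristic, have finite bases in suitable coordinates, while the symplectic groups of rank at least two do not. We also prove that the invariants of sufficiently many copies of a representation have a finite lexicographic or reverse lexicographic basis in some coordinates if and only if the representation is triangularisable. Over $\Q$, over $\RR$ and over every finite field of odd order, we give a representation for which no coordinates and no monomial order yield a finite basis.
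\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A Khovanskii basis for a subalgebra of a polynomial ring is a subset whose lead terms generate the algebra of lead terms. These bases were introduced by Robbiano and Sweedler \cite{RS}, who called them SAGBI bases, and by Kapur and Madlener \cite{KM}. A finite Khovanskii basis gives a membership test, a presentation and a toric degeneration. However, a finitely generated subalgebra need not have one, and the standard algorithm then runs forever. Finding a criterion for finiteness is a long-standing problem, see \cite[Chapter 11]{Stu} and the introduction to \cite{Kur}. Rings of invariants of finite groups have been the main test case.

For these rings there are two general results. G\"obel \cite{Go98} proved that the invariants of a permutation group have a finite lexicographic basis if and only if the group is generated by transpositions. This was extended to all monomial orders by Kuroda \cite{Kur}, by Thi\'ery and Thomass\'e \cite{TT}, and by Reichstein \cite{Rei}, who also treated multiplicative invariants (see also \cite{DR}). The proofs rely on the group permuting the monomials. In the other direction, Shank and Wehlau \cite{SW} proved that the invariants of a triangular group always have a finite basis. The answer depends on the coordinates: G\"obel \cite{Go02} showed that a suitable conjugate of the alternating group has a finite lexicographic basis. To our knowledge, no criterion for an arbitrary finite linear group was known for any monomial order.

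We solve the problem for the graded reverse lexicographic (grevlex) order, for every finite group $G$ and every field $\field$. Let $V_1\subset\cdots\subset V_n=V$ be the coordinate flag and let $G_i$ be the subgroup which stabilises each of $V_i,\ldots,V_n$. The $G_i$-orbit of $V_{i-1}$ is a set of hyperplanes in $V_i$. Let $N_i$ be the product of linear forms defining these hyperplanes. We show that the closed cone spanned by the lead exponents of $\field[V]^G$ is always simplicial, with edges given by the lead exponents of $N_1,\ldots,N_n$ (Theorem~\ref{cone_thm}). From this we prove that $\field[V]^G$ has a finite grevlex Khovanskii basis if and only if
\begin{center}
for each $i$, some power of $N_i$ is the restriction to $V_i$ of an invariant
\end{center}
(see Theorem~\ref{main_thm}). In positive characteristic this holds if and only if, for all $i$ and all $g\in G$,
$$N_i(gv)=\zeta N_i(v)\quad\text{on } V_i\cap g^{-1}V_i$$
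for some root of unity $\zeta$ (Theorem~\ref{charp_thm}). In characteristic zero there is one further condition (Theorem~\ref{char0_thm}). In particular, finiteness is decidable over finite fields and over number fields.

We then apply the criterion to finite classical groups. Campbell, Shank and Wehlau \cite{CSW} computed the invariants of ${\rm O}^+_{2m}(\field_q)$ for $q$ odd, using a basis of hyperbolic pairs, and did not expect the ring to have a finite Khovanskii basis. For grevlex and $m\geq 2$ we confirm this in their coordinates. On the other hand, an orthogonal basis gives a finite Khovanskii basis for every finite orthogonal group in odd characteristic and for every finite unitary group. For ${\rm Sp}_{2m}(\field_q)$ with $m\geq 2$, no basis of $\field_q^{2m}$ does so (Theorem~\ref{orth_thm} and Corollary~\ref{symp_cor}).

Finally we ask whether a change of coordinates always produces a finite basis, as it does for the alternating groups. For the lexicographic and grevlex orders we prove a converse to the theorem of Shank and Wehlau: if $m>\binom{|G|}{2}$, then $\field[mV]^G$ has a finite basis in some coordinates if and only if $V$ is triangularisable (Corollary~\ref{vector_cor}). Over any field containing a root of unity which is not a square, we give a four-dimensional example for which all coordinates and all monomial orders fail (Theorem~\ref{all_orders_thm}). We do not obtain a general criterion for orders other than grevlex, and we do not know whether the last theorem has an analogue over algebraically closed fields.

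Several of our tools are familiar. Dividing an invariant by the orbit product of a variable, and restricting to the hyperplane where that variable vanishes, is used for the orthogonal group in \cite{CSW}. Detecting infinite generation by a cone which is not closed is the method of \cite{Kur}, \cite{Rei} and \cite{TT}. The closed cone is a Newton--Okounkov cone in the sense of \cite{KK} and \cite{LM}; simplicial cones for flags cut out by general members of a linear series appear in \cite{AKL}. Gluing functions after taking a Frobenius power is standard, see for example \cite[\S1]{Keel}. For background on invariant theory we suggest \cite{CW} or \cite{DK}, and for the classical groups \cite{Tay}.

\section{The Setting}
Let $G$ be a finite group and let $V$ be a representation of $G$ of dimension $n$ over a field $\field$. We do not assume that $V$ is faithful. Choose an ordered basis $[e_1,\ldots,e_n]$ for $V$, with dual basis $[x_1,\ldots,x_n]$, and write
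$$S:=\field[V]=\field[x_1,\ldots,x_n].$$
The group acts on the right by $(f\cdot g)(v)=f(gv)$. Identities between polynomials on a subspace $W$ are identities in $\field[W]$; equivalently, they hold at all points of $\overline{W}:=W\otimes\overline{\field}$. A non-zero polynomial is a \emph{semi-invariant} if each group element multiplies it by a scalar. Its $|G|^{th}$ power is then invariant.

For $0\leq i\leq n$ define
$$V_i:=\Span_\field\{e_1,\ldots,e_i\},\qquad S_i:=\field[V_i]=\field[x_1,\ldots,x_i],$$
and let $\rho_i$ denote restriction to $V_i$. We say that $V$ is \emph{triangularisable} if all of its composition factors have dimension one.

Every monomial order will satisfy $x_1>\cdots>x_n$. We write $\LM(f)$ for the lead monomial of $f$. Let $\Gamma\subseteq\N^n$ be the monoid of exponents of the lead monomials of the non-zero elements of $S^G$. Since $S^G$ is graded, each element of $\Gamma$ comes from a homogeneous invariant. The ring $S^G$ has a finite Khovanskii basis precisely when $\Gamma$ is finitely generated. Let $C\subseteq\RR^n$ denote the \emph{closure} of the convex cone spanned by $\Gamma$. The next two lemmas are standard.

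\begin{lem}\label{monoid_lem}
(a) If $\Gamma$ is finitely generated, then every point of $C\cap\N^n$ has a positive multiple in $\Gamma$.\\
(b) Suppose $b_1,\ldots,b_n\in\N^n$, $\Gamma\subseteq\N b_1+\cdots+\N b_n$, and each $b_i$ has a positive multiple in $\Gamma$. Then $\Gamma$ is finitely generated.
\end{lem}
\begin{proof}
A cone spanned by finitely many integral vectors is closed, and each of its rational points is a non-negative rational combination of those vectors. This proves (a). For (b), choose $a>0$ with $ab_i\in\Gamma$ for all $i$. Then $\field[x^{b_1},\ldots,x^{b_n}]$ is a finite module over the Noetherian ring $\field[x^{ab_1},\ldots,x^{ab_n}]$, and the monoid algebra of $\Gamma$ lies between these two rings.
\end{proof}

\begin{lem}\label{grevlex_lem}
Use the grevlex order and suppose $f\in S_i$ is non-zero and homogeneous.\\
(a) If $x_i^a$ divides $\LM(f)$, then $x_i^a$ divides $f$.\\
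(b) For $j\leq i$, we have $\rho_j(f)\neq0$ if and only if $\LM(f)\in S_j$. In this case $\LM(\rho_j(f))=\LM(f)$.
\end{lem}
\begin{proof}
Among monomials in $S_i$ of a given degree, a smaller exponent on $x_i$ gives a larger monomial, and the monomials in $S_j$ are larger than all of the others.
\end{proof}

For $0\leq i\leq n$ define
$$G_i:=\{g\in G\mid gV_j=V_j\text{ for all }j\geq i\}.$$
Thus $G_n=G$, the group $G_i$ acts on $S_i$, and $G_{i-1}$ is the stabiliser of $V_{i-1}$ in $G_i$. For $i\geq1$, let $\A_i$ denote the $G_i$-orbit of $V_{i-1}$. This is a set of $d_i:=[G_i:G_{i-1}]$ hyperplanes in $V_i$. For $H\in\A_i$, let $\ell_H\in S_i$ be the linear form with kernel $H$ and lead coefficient one. Define
$$N_i:=\prod_{H\in\A_i}\ell_H\qquad\text{and}\qquad \mu_i:=\LM(N_i)=x^{b_i}.$$
Clearly $N_i$ is a $G_i$-semi-invariant. One of its factors is $x_i$, and each of the others has its lead variable among $x_1,\ldots,x_{i-1}$. Hence $\mu_i$ is $x_i$ times a monomial in $S_{i-1}$, and $b_1,\ldots,b_n$ is a basis for $\Z^n$.

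We use the grevlex order in Sections~\ref{main_sec}, \ref{test_sec} and \ref{classical_sec}.

\section{The Main Theorem}\label{main_sec}
We begin by computing $C$. The first lemma bounds it from above.

\begin{lem}\label{division_lem}
Suppose $f\in S_i$ is a homogeneous $G_i$-semi-invariant.\\
(a) If $i\geq 1$ and $x_i^a$ divides $f$, then $N_i^a$ divides $f$.\\
(b) $\LM(f)$ is a product of powers of $\mu_1,\ldots,\mu_i$.
\end{lem}
\begin{proof}
If $x_i^a$ divides $f$, then so does $(x_i\cdot g)^a$ for every $g\in G_i$. Up to scalars, the forms $x_i\cdot g\in S_i$ are the $\ell_H$, and these are pairwise relatively prime. This proves (a).

We prove (b) by induction on $i$, the case $i=0$ being trivial. Take $a$ as large as possible in (a) and write $f=N_i^af'$. Then $f'$ is a homogeneous $G_i$-semi-invariant which is not divisible by $x_i$. Hence $\rho_{i-1}(f')$ is a homogeneous $G_{i-1}$-semi-invariant. Lemma~\ref{grevlex_lem}(b) gives
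$\LM(f)=\mu_i^a\LM(\rho_{i-1}(f'))$,
and the induction hypothesis applies.
\end{proof}

An invariant of $G_{i-1}$ need not extend to an invariant of $G_i$. The next lemma shows that certain powers extend after multiplication by a fixed factor.

\begin{lem}\label{transfer_lem}
Suppose $i\geq 1$ and $f\in S_{i-1}^{G_{i-1}}$ is homogeneous. Write $r:=|G_{i-1}|$ and $c:=(N_i/x_i)^r$. Then $\rho_{i-1}(c)\neq0$ and, for every $k\geq0$, there is a homogeneous $F_k\in S_i^{G_i}$ with
$$\rho_{i-1}(F_k)=\rho_{i-1}(c)f^{rk}.$$
\end{lem}
\begin{proof}
Write $K:=G_{i-1}$. In $S_i$, both $N_i$ and $x_i$ are $K$-semi-invariants, so $c\in S_i^K$. By construction $c$ is non-zero on $V_{i-1}$ and vanishes on $gV_{i-1}$ for $g\in G_i\setminus K$. Regard $f$ as an element of $S_i$ and define $\tilde f:=\prod_{h\in K}f\cdot h\in S_i^K$. Then $\rho_{i-1}(\tilde f)=f^r$. Take $F_k$ to be the relative transfer
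$$F_k:=\sum_{Kg\in K\backslash G_i}(c\tilde f^k)\cdot g.$$
For $g\notin K$, the polynomial $c\cdot g$ vanishes on $V_{i-1}$. Therefore only the trivial coset contributes to $\rho_{i-1}(F_k)$.
\end{proof}

\begin{thm}\label{cone_thm}
We have $\Gamma\subseteq\N b_1+\cdots+\N b_n$ and
$C=\RR_{\geq0}b_1+\cdots+\RR_{\geq0}b_n$.
\end{thm}
\begin{proof}
The first assertion is Lemma~\ref{division_lem}(b) for $i=n$. It remains to show that each $b_i$ lies in $C$. Let $C_i$ denote the closed cone spanned by the lead exponents of $S_i^{G_i}$, so that $C_n=C$. Since $N_i^{|G|}\in S_i^{G_i}$, we have $b_i\in C_i$. Thus it is sufficient to show that $C_{i-1}\subseteq C_i$.

Let $a$ be the lead exponent of a non-zero homogeneous $f\in S_{i-1}^{G_{i-1}}$. Using the notation of Lemma~\ref{transfer_lem}, let $a'$ be the lead exponent of $\rho_{i-1}(c)$. By Lemma~\ref{grevlex_lem}(b), the lead exponent of $F_k$ is $a'+rka$. Hence $a+a'/(rk)\in C_i$ for all $k>0$. Since $C_i$ is closed, $a\in C_i$.
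\end{proof}

\begin{thm}\label{main_thm}
For any finite group $G$ and any field $\field$, the following are equivalent.\\
(a) $\field[V]^G$ has a finite grevlex Khovanskii basis.\\
(b) For each $i$, some positive power of $\mu_i$ is the lead monomial of an invariant.\\
(c) For each $i$, some positive power of $N_i$ lies in $\rho_i(\field[V]^G)$.
\end{thm}
\begin{proof}
The equivalence of (a) and (b) follows from Theorem~\ref{cone_thm} and Lemma~\ref{monoid_lem}.

Suppose $F\in S^G$ and $\rho_i(F)=N_i^a$. Replacing $F$ with its component of degree $ad_i$ and using Lemma~\ref{grevlex_lem}(b) gives $\LM(F)=\mu_i^a$. Thus (c) implies (b).

Conversely, suppose $F\in S^G$ is homogeneous with $\LM(F)=\mu_i^a$. By Lemma~\ref{grevlex_lem}, $\rho_i(F)$ is a non-zero element of $S_i^{G_i}$ which is divisible by $x_i^a$. By Lemma~\ref{division_lem}(a), it is divisible by $N_i^a$. Both polynomials have degree $ad_i$. Therefore $\rho_i(F)$ is a non-zero scalar multiple of $N_i^a$.
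\end{proof}

\begin{remark}\label{ends_rem}
Condition (c) always holds for $i=n$, since $N_n^{|G|}$ is invariant. It also holds for $i=1$, since $N_1=x_1$ and some homogeneous invariant of positive degree is non-zero at $e_1$. In particular there is always a finite basis for $n\leq 2$.
\end{remark}

\begin{example}
For the symmetric group $\Sigma_n$ permuting the variables, $N_i=x_1\cdots x_i$. This is the restriction of the $i^{th}$ elementary symmetric function. For the alternating group on three variables, $G_2$ is trivial, so $N_3=x_1x_2x_3$ and $N_2=x_2$. An invariant takes the same value at $e_1$ and $e_2$, so no power of $N_2$ extends and there is no finite basis.
\end{example}

\section{Testing the Criterion}\label{test_sec}
For $g\in G$ define $W_{i,g}:=V_i\cap g^{-1}V_i$. Both $v\mapsto N_i(v)$ and $v\mapsto N_i(gv)$ are polynomials on $W_{i,g}$. We say that the flag is \emph{compatible} with $G$ if, for every $i\geq1$ and every $g\in G$, there is a root of unity $\zeta_{i,g}\in\field$ such that
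\begin{equation}\label{compat_eqn}
N_i(gv)=\zeta_{i,g}N_i(v)\quad\text{on }W_{i,g}.
\end{equation}

\begin{lem}\label{necessary_lem}
If $S^G$ has a finite grevlex Khovanskii basis, then the flag is compatible with $G$.
\end{lem}
\begin{proof}
By Theorem~\ref{main_thm}, some power $N_i^a$ is the restriction of an invariant. Hence $N_i(gv)^a=N_i(v)^a$ in the integral domain $\field[W_{i,g}]$. If both sides are zero, take $\zeta_{i,g}=1$. Otherwise $N_i(gv)/N_i(v)$ is an $a^{th}$ root of unity in the rational function field $\field(W_{i,g})$, and so lies in $\field$.
\end{proof}

\begin{lem}\label{gluing_lem}
Suppose $\field$ has characteristic $p>0$. Let $W_1,\ldots,W_s$ be subspaces of $V$, and let $f_j\in\field[W_j]$ be polynomials which agree on the pairwise intersections. Then there exist $f\in S$ and a power $Q$ of $p$ with $f|_{W_j}=f_j^Q$ for all $j$.
\end{lem}
\begin{proof}
We use induction on $s$, the case $s=1$ being clear. Suppose $f|_{W_j}=f_j^Q$ for $j<s$, and define $h:=f|_{W_s}-f_s^Q$. Let $I_j\subseteq S$ be the ideal generated by the linear forms vanishing on $W_j$. For $j<s$ the polynomial $h$ vanishes on $W_s\cap W_j$, and so lies in the image of $I_j$ in $\field[W_s]$. Choose a power $Q'$ of $p$ with $Q'\geq s-1$. Then $h^{Q'}=u|_{W_s}$ for some $u\in I_1\cdots I_{s-1}$. The polynomial $f^{Q'}-u$ restricts to $f_j^{QQ'}$ on $W_j$ for every $j\leq s$.
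\end{proof}

\begin{thm}\label{charp_thm}
Suppose $\field$ has positive characteristic. Then $\field[V]^G$ has a finite grevlex Khovanskii basis if and only if the flag is compatible with $G$.
\end{thm}
\begin{proof}
Necessity is Lemma~\ref{necessary_lem}. Suppose the flag is compatible and fix $i$. Choose $e>0$ with $\zeta_{i,g}^e=1$ for all $g$, and write $y:=N_i^e$. For $g\in G$, define $f_g\in\field[gV_i]$ by $f_g(w):=y(g^{-1}w)$. If $w\in gV_i\cap hV_i$, then $g^{-1}w\in W_{i,h^{-1}g}$. Therefore Equation~\ref{compat_eqn} shows that $f_g$ and $f_h$ agree on $gV_i\cap hV_i$. By Lemma~\ref{gluing_lem}, there exist $f\in S$ and $Q>0$ such that $f(gv)=y(v)^Q$ on $V_i$ for every $g\in G$. Hence
$$\rho_i\Big(\prod_{g\in G}f\cdot g\Big)=N_i^{eQ|G|},$$
and the result follows from Theorem~\ref{main_thm}.
\end{proof}

\begin{remark}\label{finite_field_rem}
If $\field$ is algebraic over $\field_p$, then every non-zero scalar is a root of unity. Write $W:=W_{i,g}$ and consider the two lists of subspaces
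$$(W\cap H)_{H\in\A_i}\qquad\text{and}\qquad(W\cap g^{-1}H)_{H\in\A_i}.$$
By unique factorisation, Equation~\ref{compat_eqn} holds if and only if either both lists contain $W$ or the two lists agree up to order. Thus finiteness can be decided by intersecting subspaces.
\end{remark}

\begin{cor}
Every representation of a finite group of dimension at most three over $\overline{\field}_p$ has a basis for which the ring of invariants has a finite grevlex Khovanskii basis.
\end{cor}
\begin{proof}
By Remark~\ref{ends_rem} we may assume $n=3$. Since the field is infinite, we can choose a plane $V_2$ which is stabilised only by the elements of $G$ acting as scalars. Choose a line $V_1\subset V_2$ different from each of the finitely many lines $V_2\cap gV_2$ with $g$ non-scalar. Then $N_1=x_1$ and $N_2=x_2$. Equation~\ref{compat_eqn} is clear if $i=3$ or if $g$ is a scalar. Suppose $g$ is not a scalar. Then $W_{1,g}=0$, while $W_{2,g}$ and $gW_{2,g}$ are lines in $V_2$ different from $V_1$. Hence $x_2(v)$ and $x_2(gv)$ are non-zero linear forms on the line $W_{2,g}$, and so are proportional.
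\end{proof}

In characteristic zero compatibility is not sufficient.

\begin{example}
Suppose $\field$ contains a primitive cube root of unity $\omega$. Let $G$ be generated by ${\rm diag}(1,\omega,\omega^2)$ with respect to coordinates $a,b,c$, so that $S^G=\field[a,bc,b^3,c^3]$. Take $x_1=b$, $x_2=a-b$ and $x_3=b-c$. Then $G_2$ is trivial and $N_2=a-b$. For $g\neq1$ we have $W_{1,g}=0$, and $W_{2,g}$ is the line $b=c=0$, which $g$ fixes pointwise. Thus the flag is compatible. However, $\rho_2(S^G)=\field[a,b^2,b^3]$, and
$$(a-b)^k=a^k-ka^{k-1}b+\cdots$$
lies in this ring only when $k=0$ in $\field$. In these coordinates there is a finite basis if and only if the characteristic is positive.
\end{example}

\begin{thm}\label{char0_thm}
Suppose $\field$ has characteristic zero and the flag is compatible with $G$. Choose $e>0$ with $\zeta_{i,g}^e=1$ for all $i$ and $g$. Write $A_i:=\rho_i(S^G)$ and let $\mathfrak{c}_i$ be the conductor of $A_i$ in $A_i[N_i^e]$. Then $S^G$ has a finite grevlex Khovanskii basis if and only if, for every $i$, the element $N_i^e$ lies in the radical of $\mathfrak{c}_i$ in $A_i[N_i^e]$.
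\end{thm}
\begin{proof}
Fix $i$ and write $y:=N_i^e$, $A:=A_i$ and $A':=A[y]$. Since $\mathfrak{c}_i\subseteq A$, the condition is sufficient by Theorem~\ref{main_thm}. For the converse, we suppose that $u:=y^a\in A$ for some $a>0$ and show that a power of $u$ lies in $\mathfrak{c}_i$.

Both $A'$ and $S_i$ are finite $A$-modules. In $D:=A'\otimes_AA'$ write $y_1:=y\otimes1$ and $y_2:=1\otimes y$. Since $S_i$ is integral over $A'$, every $\overline{\field}$-point of $D$ comes from a pair $v,v'\in\overline{V}_i$ at which all invariants agree. The invariants of a finite group separate orbits, so $v'=gv$ for some $g\in G$. Equation~\ref{compat_eqn} then gives $y(v')=y(v)$. Therefore $\delta:=y_1-y_2$ is nilpotent. We have
$$0=y_1^a-y_2^a=\delta\sum_{j=0}^{a-1}y_1^jy_2^{a-1-j}.$$
The sum is congruent to $ay_1^{a-1}$ modulo $\delta$, and so is a unit in $D[u^{-1}]$. Hence $\delta=0$ in $D[u^{-1}]$. Since $\delta$ generates the kernel of the multiplication map $D\to A'$, this map becomes an isomorphism after inverting $u$. Thus, at each prime of $A[u^{-1}]$, the dimension $d$ of the fibre of $A'$ satisfies $d^2=d$, and the fibre is spanned by $1$. By Nakayama's Lemma $A'[u^{-1}]=A[u^{-1}]$. Therefore a power of $u$ annihilates the finite module $A'/A$.
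\end{proof}

\begin{cor}
Over a finite field or a number field, there is an algorithm which decides whether the ring of invariants of a given finite matrix group has a finite grevlex Khovanskii basis.
\end{cor}
\begin{proof}
For a finite field use Remark~\ref{finite_field_rem}. For a number field, first test Equation~\ref{compat_eqn}; if it fails, there is no finite basis by Lemma~\ref{necessary_lem}. Otherwise compute generators for $S^G$, see \cite[Chapter 3]{DK}. Presentations of the rings in Theorem~\ref{char0_thm}, the annihilator of a finite module, and radical membership can all be computed using Gr\"obner bases.
\end{proof}

\section{Classical Groups}\label{classical_sec}
In this section $\field=\field_q$ and $\beta$ is a non-degenerate form on $V$ which is either alternating, Hermitian (with $q$ a square), or symmetric (with $q$ odd). We write $I(V)$ for the group of isometries. A line is \emph{isotropic} if it is spanned by a vector $v$ with $\beta(v,v)=0$. We use Witt's Theorem \cite[Theorem 7.4]{Tay}: every injective form-preserving linear map from a subspace of $V$ to $V$ extends to an element of $I(V)$. In the Hermitian and symmetric cases $V$ has an orthogonal basis.

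\begin{thm}\label{orth_thm}
Suppose $\beta$ is Hermitian or symmetric and $[e_1,\ldots,e_n]$ is an orthogonal basis. Let $G$ be a subgroup of $I(V)$ containing all isometries of determinant one. Then $\field_q[V]^G$ has a finite grevlex Khovanskii basis.
\end{thm}
\begin{proof}
We verify Equation~\ref{compat_eqn} and apply Theorem~\ref{charp_thm}. Since $N_n$ is a semi-invariant, we may assume $i<n$. The subspace $V_i$ is non-degenerate, and $g\in G$ restricts to an injective form-preserving map from $W_{i,g}$ to $V_i$. By Witt's Theorem this map extends to an element $h\in I(V_i)$. Extend $h$ to $V$ by fixing $e_{i+1},\ldots,e_{n-1}$ and multiplying $e_n$ by $\det(h)^{-1}$. The scalar $\det(h)$ is $\pm1$ in the symmetric case and has norm one in the Hermitian case. Therefore the extension is an isometry of determinant one. It stabilises $V_j$ for $j\geq i$, and so lies in $G_i$. Since $N_i$ is a $G_i$-semi-invariant, there exists $\zeta\in\field_q^{\times}$ with
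$$N_i(gv)=N_i(hv)=\zeta N_i(v)\quad\text{on }W_{i,g}.\qedhere$$
\end{proof}

For the negative results we use the following lemma, which holds for any finite group.

\begin{lem}\label{orbit_lem}
Suppose the flag is compatible with $G$. Let $\Omega$ be a $G$-orbit of lines, one of which lies in $V_{i-1}$. Then every line of $\Omega$ which lies in $V_i$ is carried into $V_{i-1}$ by an element of $G_i$.
\end{lem}
\begin{proof}
Let $v\in V_i$ span a line of $\Omega$, and choose $g\in G$ with $gv\in V_{i-1}$. Then $v\in W_{i,g}$ and $N_i(gv)=0$. By Equation~\ref{compat_eqn}, $N_i(v)=0$. Therefore $v$ lies on a hyperplane in $\A_i$.
\end{proof}

\begin{thm}\label{isotropic_thm}
Suppose $G=I(V)$, the Witt index of $\beta$ is at least two, and the line $L:=V_{n-1}^{\perp}$ is isotropic. Then $\field_q[V]^G$ has no finite grevlex Khovanskii basis.
\end{thm}
\begin{proof}
Assume that there is a finite basis, so that the flag is compatible. By Witt's Theorem the isotropic lines form a single orbit $\Omega$. We have $L\subseteq V_{n-1}$, and $G_i$ stabilises $L$ for every $i\leq n-1$.

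Let $j$ be the least index with $L\subseteq V_j$. No element of $G_j$ carries $L$ into $V_{j-1}$. Thus, by Lemma~\ref{orbit_lem}, $V_{j-1}$ contains no isotropic line. We have $V_j=V_{j-1}\oplus L\subseteq L^\perp$, so $\beta(w+z,w+z)=\beta(w,w)$ for $w\in V_{j-1}$ and $z\in L$. Therefore $L$ is the only isotropic line in $V_j$.

Suppose $j<i\leq n-1$ and $L$ is the only isotropic line in $V_{i-1}$. By Lemma~\ref{orbit_lem}, each isotropic line in $V_i$ lies in the $G_i$-orbit of $L$, and so equals $L$. By induction, $L$ is the only isotropic line in $V_{n-1}=L^{\perp}$. However, since the Witt index is at least two, $L$ lies in a totally isotropic plane. This is a contradiction.
\end{proof}

\begin{cor}\label{symp_cor}
Suppose $m\geq2$ and $V=\field_q^{2m}$.\\
(a) There is no basis of $V$ for which the invariants of ${\rm Sp}_{2m}(\field_q)$ have a finite grevlex Khovanskii basis.\\
(b) For $q$ odd, the invariants of the orthogonal group of the quadratic form $\sum_{i=1}^m x_ix_{2m+1-i}$ have no finite grevlex Khovanskii basis, but they have one after a linear change of coordinates over $\field_q$.
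\end{cor}
\begin{proof}
In (a) every line is isotropic. In (b), $V_{2m-1}^\perp$ is spanned by the isotropic vector $e_1$. Apply Theorems~\ref{isotropic_thm} and \ref{orth_thm}.
\end{proof}

The coordinates in part (b) are those used in \cite{CSW}.

\section{Vector Invariants}
In this section we use either the lexicographic or the grevlex order. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis for $\RR^n$ and define
$$J:=\{j\mid\varepsilon_j\notin C\}.$$
The key point is that the size of $J$ is bounded independently of $V$ and of the coordinates.

\begin{lem}\label{few_lem}
For both the lexicographic and the grevlex order, $|J|\leq|G|-1$.
\end{lem}
\begin{proof}
First consider grevlex. If $d_j=1$ then $b_j=\varepsilon_j$, and so $j\notin J$ by Theorem~\ref{cone_thm}. Since $d_1\cdots d_n$ divides $|G|$, we have $|J|\leq\log_2|G|\leq|G|-1$.

For the lexicographic order we use induction on $n$, the case $n=0$ being trivial. Let $K$ be the stabiliser in $G$ of the line $V_1$, and let $U$ be the span of the orbit of $e_1$. Then $1\leq\dim U\leq[G:K]$. The space of linear forms vanishing on $U$ has a basis $\{y_j\mid j\in I\}$ with $\LM(y_j)=x_j$, where $|I|=n-\dim U$ and $1\notin I$. The ring $\field[V/U]=\field[y_j\mid j\in I]$ is a $G$-stable subalgebra of $S$, and its elements do not involve $x_1$. The lead monomial of one of its elements is obtained from the lexicographic lead monomial in the $y_j$ by replacing each $y_j$ with $x_j$.

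For each $g\notin K$, choose a linear form which vanishes at $ge_1$ but not at $e_1$. Let $c_0$ be the product of $x_1$ and these forms, and define $c:=\prod_{h\in K}c_0\cdot h$. Then $c$ is a homogeneous $K$-invariant, of degree $d>0$ say, with $c(e_1)\neq0$ and $c(ge_1)=0$ for $g\notin K$. For a non-zero homogeneous $P\in\field[V/U]^K$ and $k\geq0$, define
$$F_k:=\sum_{Kg\in K\backslash G}(cP^k)\cdot g\in S^G.$$
The coefficient of $x_1^d$ in $c\cdot g$ is $c(ge_1)$, and $P\cdot g$ does not involve $x_1$. Therefore $F_k$ is the sum of $c(e_1)x_1^dP^k$ and terms of smaller $x_1$-degree. Hence
$$\LM(F_k)=x_1^d\LM(P)^k.$$
Taking $k=0$ gives $1\notin J$. Letting $k$ tend to infinity shows that the lead exponent of $P$ lies in $C$. Applying the induction hypothesis to the action of $K$ on $V/U$ gives $|J\cap I|\leq|K|-1$. Thus
$$|J|\leq(\dim U-1)+(|K|-1)\leq[G:K]+|K|-2\leq|G|-1.\qedhere$$
\end{proof}

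\begin{thm}\label{triangular_thm}
Suppose that, for some basis of $V$, the ring $\field[V]^G$ has a finite lexicographic or grevlex Khovanskii basis. Then $V$ has a triangularisable submodule of codimension at most $|G|(|G|-1)$.
\end{thm}
\begin{proof}
Define
$$U:=\{v\in V\mid x_j(gv)=0\text{ for all }j\in J\text{ and }g\in G\}.$$
This is a submodule, and by Lemma~\ref{few_lem} its codimension is at most $|G|(|G|-1)$. For $v\neq0$, let $\lambda(v)$ be the least index $j$ with $v\in V_j$.

Suppose $0\neq v\in U$ and write $j:=\lambda(v)$. Since $x_j(v)\neq0$, we have $j\notin J$. By Lemma~\ref{monoid_lem}(a), there is a homogeneous invariant $F$ with $\LM(F)=x_j^a$ for some $a>0$. Every other monomial of degree $a$ in $S_j$ is larger than $x_j^a$. Hence $\rho_j(F)$ is a non-zero multiple of $x_j^a$. Thus $F$ vanishes on $V_{j-1}$, while $F(gv)=F(v)\neq0$ for all $g\in G$. Therefore $\lambda(gv)\geq\lambda(v)$. Applying this to $gv$ and $g^{-1}$ gives $\lambda(gv)=\lambda(v)$. It follows that each $U\cap V_j$ is a submodule. The successive quotients have dimension at most one, so $U$ is triangularisable.
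\end{proof}

We write $mV$ for the direct sum of $m$ copies of $V$.

\begin{cor}\label{vector_cor}
Suppose $m>\binom{|G|}{2}$ and use either the lexicographic or the grevlex order. There is a basis of $mV$ for which $\field[mV]^G$ has a finite Khovanskii basis if and only if $V$ is triangularisable.
\end{cor}
\begin{proof}
If $V$ is not triangularisable, then $mV$ has at least $m$ composition factors of dimension at least two. Any triangularisable submodule then has codimension at least $2m>|G|(|G|-1)$, and Theorem~\ref{triangular_thm} applies.

The converse is the theorem of Shank and Wehlau \cite{SW}, and we recall the argument. Choose a basis of $mV$ whose flag is $G$-stable. Then $\prod_{g\in G}x_j\cdot g$ has lead monomial $x_j^{|G|}$ for every $j$, and Lemma~\ref{monoid_lem}(b) applies to the standard basis vectors.
\end{proof}

\begin{example}
Let $\Sigma_3$ act on $\CC^{48}$ by simultaneously permuting sixteen triples of coordinates. No conjugate of this permutation group in $\GL_{48}(\CC)$ has a ring of invariants with a finite lexicographic or grevlex Khovanskii basis. Thus G\"obel's result \cite{Go02} on conjugates of the alternating groups does not extend to all permutation groups.
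\end{example}

\section{Arbitrary Monomial Orders}
The following theorem applies to $\Q$ and $\RR$, taking $c=-1$, and to every finite field of odd order. A suitable $g$ exists in each even dimension: take a block diagonal matrix whose blocks are companion matrices of $X^2-c$.

\begin{thm}\label{all_orders_thm}
Suppose $c\in\field$ is a root of unity which is not a square. Suppose $n=2r\geq4$ and $G$ is generated by an element $g\in\GL(V)$ with $g^2=c$. Then there is no basis of $V$ and no monomial order for which $\field[V]^G$ has a finite Khovanskii basis.
\end{thm}
\begin{proof}
Fix a basis and a monomial order, and number the variables so that $x_1>\cdots>x_n$. We first show that a triangular change of coordinates makes $g$ a monomial matrix.

For a non-zero linear form $y$, let $\iota(y)$ be the index of its lead variable. Define
$$\sigma(j):=\max\{\iota(y\cdot g)\mid\iota(y)=j\},$$
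and choose $y_j$ with $\iota(y_j)=j$ attaining the maximum. If $j<k$ and $\sigma(j)=\sigma(k)$, then for a suitable scalar $\alpha$ the form $y:=y_j-\alpha y_k$ has $\iota(y)=j$ and $\iota(y\cdot g)>\sigma(j)$. This is impossible, so $\sigma$ is a permutation. Since $(y_j\cdot g)\cdot g=cy_j$, we have $\sigma(\sigma(j))\geq j$ for all $j$. Hence $\sigma^2=1$.

Suppose $\sigma(j)=j$. Choose $\alpha$ so that $z:=y_j\cdot g-\alpha y_j$ does not involve $x_j$. Since $c$ is not a square, $g$ has no eigenvalue in $\field$. Thus $z\neq0$ and $\iota(z)>j$. The form
$$z\cdot g=(c-\alpha^2)y_j-\alpha z$$
has index $j$, while $(z\cdot g)\cdot g=cz$ has index greater than $j$. This contradicts $\sigma(j)=j$. Therefore $\sigma$ is a product of $r$ disjoint transpositions.

For each $j<\sigma(j)$, replace $y_{\sigma(j)}$ with $y_j\cdot g$. Then $\LM(y_j)=x_j$ for all $j$, and $y_j\cdot g$ is a non-zero multiple of $y_{\sigma(j)}$. Writing polynomials in the $y_j$ rather than the $x_j$ does not change their lead exponents.

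The rest of the proof is the convexity argument of \cite{Kur}, \cite{Rei} and \cite{TT}. Extend the monomial order to a total order $\succ$ on the group $\Z^n$, and let $\sigma$ permute the coordinates. Define
$$M:=\{w\in\Z^n\mid\sigma w=-w\}\cong\Z^r$$
and define $\pi:\Z^n\to M$ by $\pi(a):=a-\sigma a$. If $y^a$ appears in an invariant, then so does $y^{\sigma a}$. Hence $\pi(a)\succeq0$ for $a\in\Gamma$. Conversely, suppose $w\in M$ with $w\succ0$. Let $a\in\N^n$ have entries $\max(w_j,0)$, so that $\pi(a)=w$, and let $t$ be the order of $c$. Then $g^2$ fixes $y^{ta}$, and so $y^{ta}+y^{ta}\cdot g$ is an invariant with lead exponent $ta$. Thus $tw\in\pi(\Gamma)$.

Suppose $\Gamma$ is finitely generated, and let $D\subseteq M\otimes\RR$ be the cone spanned by $\pi(\Gamma)$. Then $D$ is spanned by finitely many vectors $w\succ0$, and so is closed. These vectors satisfy no non-trivial relation with non-negative integer coefficients, and hence none with non-negative real coefficients. Therefore $D\cap(-D)=\{0\}$. On the other hand, the closed set $D\cup(-D)$ contains every rational point, and so equals $M\otimes\RR$. This writes $\RR^r\setminus\{0\}$ as a disjoint union of two non-empty relatively closed subsets. Since $r\geq2$, this is a contradiction.
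\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} D.~Anderson, A.~K\"uronya and V.~Lozovanu, \emph{Okounkov bodies of finitely generated divisors}, Int. Math. Res. Not. IMRN (2014), 2343--2355.

\bibitem{CSW} H.E.A.~Campbell, R.J.~Shank and D.L.~Wehlau, \emph{Invariants of finite orthogonal groups of plus type in odd characteristic}, arXiv preprint, 2024.

\bibitem{CW} H.E.A.~Campbell and D.L.~Wehlau, \emph{Modular Invariant Theory}, Encyclopaedia Math. Sci. 139, Springer, 2011.

\bibitem{DK} H.~Derksen and G.~Kemper, \emph{Computational Invariant Theory}, Encyclopaedia Math. Sci. 130, Springer, 2002.

\bibitem{DR} A.~Duncan and Z.~Reichstein, \emph{SAGBI bases for rings of invariant Laurent polynomials}, Proc. Amer. Math. Soc. \textbf{137} (2009), 835--844.

\bibitem{Go98} M.~G\"obel, \emph{A constructive description of SAGBI bases for polynomial invariants of permutation groups}, J. Symbolic Comput. \textbf{26} (1998), 261--272.

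\bibitem{Go02} M.~G\"obel, \emph{Finite SAGBI bases for polynomial invariants of conjugates of alternating groups}, Math. Comp. \textbf{71} (2002), 761--765.

\bibitem{KM} D.~Kapur and K.~Madlener, \emph{A completion procedure for computing a canonical basis for a $k$-subalgebra}, Computers and Mathematics, Springer, 1989, 1--11.

\bibitem{KK} K.~Kaveh and A.G.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. (2) \textbf{149} (1999), 253--286.

\bibitem{Kur} S.~Kuroda, \emph{The infiniteness of the SAGBI bases for certain invariant rings}, Osaka J. Math. \textbf{39} (2002), 665--680.

\bibitem{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

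\bibitem{Rei} Z.~Reichstein, \emph{SAGBI bases in rings of multiplicative invariants}, Comment. Math. Helv. \textbf{78} (2003), 185--202.

\bibitem{RS} L.~Robbiano and M.~Sweedler, \emph{Subalgebra bases}, Commutative Algebra (Salvador, 1988), Lecture Notes in Math. 1430, Springer, 1990, 61--87.

\bibitem{SW} R.J.~Shank and D.L.~Wehlau, \emph{Computing modular invariants of $p$-groups}, J. Symbolic Comput. \textbf{34} (2002), 307--327.

\bibitem{Stu} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\bibitem{Tay} D.E.~Taylor, \emph{The Geometry of the Classical Groups}, Sigma Ser. Pure Math. 9, Heldermann, 1992.

\bibitem{TT} N.M.~Thi\'ery and S.~Thomass\'e, \emph{Convex cones and SAGBI bases of permutation invariants}, Invariant Theory in All Characteristics, CRM Proc. Lecture Notes 35, Amer. Math. Soc., 2004, 259--263.

\end{thebibliography}
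\end{document}
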